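# A short proof of Rasmussen's classification of WWPD elements on the loop graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rasmussen proved that a mapping class of an infinite-type surface acts on the loop graph as a WWPD element if and only if it restricts to a pseudo-Anosov on a finite-type subsurface containing the base puncture. We give a short proof that uses no description of the Gromov boundary of any graph and no space of laminations. One direction is a single subsurface projection. The other rests on an elementary fact: if finitely many curves cut out a polygon around the puncture, then the loops that are almost fixed by all powers of their Dehn twists form a bounded set.

## 1. Introduction

Let $S$ be a connected orientable surface of infinite type with an isolated puncture $p$. Let $G=\mathrm{MCG}(S;p)$ be the group of mapping classes fixing $p$. A *loop* is an essential simple arc from $p$ to $p$. The *loop graph* $L$ has the isotopy classes of loops as vertices, with edges given by disjointness. It is connected and Gromov hyperbolic [AFP, BW]. We write $d$ for its metric.

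If $\varphi\in G$ is loxodromic on $L$, let $\partial\varphi=(\varphi^-,\varphi^+)\in\partial L\times\partial L$ be its ordered pair of fixed points. As in [R], $\varphi$ is *WWPD* if it is loxodromic and every sequence $g_n\in G$ with $g_n\partial\varphi\to\partial\varphi$ satisfies $g_n\partial\varphi=\partial\varphi$ for all large $n$. The notion is due to Bestvina, Bromberg and Fujiwara [BBF].

In this paper a *witness* is a connected essential finite-type subsurface containing $p$, other than a punctured disc, taken up to isotopy. The Dehn twist about a curve $c$ is $T_c$.

**Theorem.** *For $\varphi\in G$ the following are equivalent.*

1. *$\varphi$ is WWPD for the action of $G$ on $L$.*
2. *$\varphi$ is loxodromic, and there is a witness $K$ such that $T_c$ fixes $\partial\varphi$ for every boundary curve $c$ of $K$.*
3. *There is a witness $V$ such that $\varphi V=V$ and $\varphi|V$ is pseudo-Anosov.*

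**Previous work.** The equivalence of (1) and (3) is Rasmussen's theorem [R, Theorem 1.1], and his is the only proof I know of. It uses:

- the Bavard–Walker description of $\partial L$ as a space of cliques of high-filling rays, and their theorem that the cliques fixed by a loxodromic are finite [BW];
- the quasi-isometric embedding of the loop graph of a witness in $L$ [AFP];
- a homeomorphism, constructed in [R], from the boundary of that smaller graph to a space of laminations;
- Klarreich's description of the boundary of the curve graph [K];
- the WPD property of pseudo-Anosov maps of finite-type surfaces [BF].

Abbott, Bar-Natan and Vadnere [ABV] recently proved a partial analogue for the grand arc graph. They use Rasmussen's techniques, again after describing boundary points by laminations.

**What is new.** The new contribution is the proof, which eliminates the first four items. Besides the hyperbolicity of $L$ and textbook geometry, it uses only the two finite-type results (NT) and (PA) stated in §2, both of which also underlie [R]. The main new step is Proposition 3. It lets us find an invariant witness directly, by intersecting $K,\varphi K,\varphi^2K,\dots$.

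Three ideas are borrowed. Twisting about the boundary curves of larger and larger witnesses is Rasmussen's idea. Lemma 2 iterates the surgery of Hensel, Przytycki and Webb [HPW, Lemma 3.3]. Section 3 uses Masur–Minsky subsurface projection [MM2], and is analogous to the proof of WWPD for quasi-trees of curve graphs in [BBF, HQR].

## 2. Standard facts

### Witnesses

Fix a complete hyperbolic metric of the first kind on $S$, so that $p$ is a cusp. Loops and curves (essential simple closed curves) are represented by geodesics. A witness $V$ is represented by an open set: the component containing the cusp $p$ of the complement of its geodesic boundary $\partial V$. It has finite area.

The group $G$ acts on loops, curves and witnesses, preserving disjointness and inclusion. It also preserves the complexity $\xi(V)$, the maximal number of disjoint curves in $V$.

**(W1)** Every witness contains a loop, and every finite set of loops lies in a witness.

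**(W2)** If $V\subsetneq W$ are witnesses, then $\xi(V)<\xi(W)$, because $W$ contains a curve of $\partial V$.

**(W3)** Let $K_0,\dots,K_n$ be witnesses, and let $U$ be the component of $S\setminus\bigcup_j\partial K_j$ containing the cusp $p$. Then either $U$ is a once-punctured polygon, or there is a largest witness contained in every $K_j$.

Here a polygon has finitely many geodesic sides. To see (W3), write $U=\tilde U/H$, where $\tilde U\subset\mathbb H^2$ is convex and $H=\pi_1U$ is finitely generated. If $H$ is cyclic, $U$ is a once-punctured polygon. Otherwise the interior of the convex hull of the limit set of $H$ lies in $\tilde U$, and its quotient by $H$ is a witness $V\subset U$. Any witness contained in every $K_j$ lies in $U$. It therefore arises in the same way from a subgroup of $H$, and so lies in $V$.

### Two finite-type results

Regard a witness $V$ as a punctured surface. Its *arc and curve graph* $A(V)$ has the isotopy classes of essential simple proper arcs and curves of $V$ as vertices, with edges given by disjointness. We write $d_V$ for its metric.

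**(NT)** *Every $f\in\mathrm{MCG}(V)$ preserves a possibly empty multicurve such that the first return map to each complementary component is periodic or pseudo-Anosov.*

This is the Nielsen–Thurston classification [FM, Chapter 13].

**(PA)** *Let $f\in\mathrm{MCG}(V)$ be pseudo-Anosov and let $x$ be a vertex of $A(V)$. Then $d_V(x,f^nx)$ grows linearly in $n$. Moreover, for every $D$ there is $N$ such that only finitely many elements of $\mathrm{MCG}(V)$ move each of $x,fx,\dots,f^Nx$ by at most $D$.*

This follows because $f$ is loxodromic [MM1] and WPD [BF, Proposition 11] on the curve graph, which is equivariantly quasi-isometric to $A(V)$ [KP]. When $\xi(V)=1$ the curve graph is the Farey graph. There loxodromicity is classical, and WPD follows from [O, Proposition 5.2], since $\mathrm{PSL}_2(\mathbb Z)$ is hyperbolic relative to its cusp subgroup.

### Fellow travelling

The following holds for any isometric action on a hyperbolic graph.

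**Lemma 1.** *Let $\varphi$ be loxodromic, let $x_0$ be a vertex, and put $x_i=\varphi^ix_0$. There is a constant $D$ such that the following hold.*

*(a) If $g_n$ fixes $x_{-n},\dots,x_n$ for each $n$, then $g_n\partial\varphi\to\partial\varphi$.*

*(b) If $g$ fixes $\partial\varphi$ and some $x_j$, then $d(x_i,gx_i)\le D$ for all $i\in\mathbb Z$.*

*(c) If $g_n\partial\varphi\to\partial\varphi$ and $N\ge0$, then for every large $n$ some element of $g_n\langle\varphi\rangle$ moves each of $x_0,\dots,x_N$ by at most $D$.*

*Proof.* The sequences $(gx_i)_{i\in\mathbb Z}$ are quasi-geodesics with constants independent of $g$. In (a), $(g_nx_i)$ and $(x_i)$ agree for $|i|\le n$. So the Gromov products of $g_n\varphi^\pm$ with $\varphi^\pm$ at $x_0$ tend to infinity.

Below, $C$ is a constant supplied by the Morse lemma and thin triangles. It depends only on the hyperbolicity and quasi-geodesic constants. Whenever $l$ and $m$ lie on the same side of $k$,
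$$d(x_l,x_m)\le |d(x_k,x_l)-d(x_k,x_m)|+C.\tag{$*$}$$

In (b), each $x_i$ is within $C$ of some $gx_l$, with $l$ on the same side of $j$ as $i$. Then $d(x_j,x_l)$ and $d(x_j,x_i)$ differ by at most $C$. So $(*)$ gives $d(x_i,gx_i)\le3C$.

In (c), for large $n$ there is $k$ such that $x_0$ is within $C$ of $g_nx_k$, and each $x_i$ with $0\le i\le N$ is within $C$ of some $g_nx_l$ with $l\ge k$. Then $d(x_k,x_l)$ differs by at most $2C$ from $d(x_0,x_i)=d(x_k,x_{k+i})$. So $(*)$ gives $d(x_i,g_n\varphi^kx_i)\le4C$. Take $D=4C$. ∎

## 3. Proof that (3) implies (1)

Let $V$ be as in (3). Choose a loop $x_0\subset V$ and put $x_i=\varphi^ix_0\subset V$.

If a loop or curve meets $V$, then each component of the intersection is essential in $V$, because geodesics form no bigons. Every loop $y$ meets $V$. Choose a component $\pi(y)$ of $y\cap V$. The map $\pi\colon L\to A(V)$ sends disjoint loops to disjoint arcs, so it is $1$-Lipschitz. Also $\pi(y)=y$ when $y\subset V$. Hence $d(x_0,x_n)\ge d_V(x_0,x_n)$, and $\varphi$ is loxodromic by (PA).

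Take $D$ from Lemma 1. By (PA), choose $N$ so large that
$$d_V(x_0,x_N)>2D+2$$
and only finitely many elements of $\mathrm{MCG}(V)$ move each of $x_0,\dots,x_N$ by at most $D$ in $A(V)$. Put
$$B=\{h\in G: d(x_i,hx_i)\le D\text{ for }0\le i\le N\}.$$

*Every $h\in B$ preserves $V$.* Otherwise $V\not\subset hV$ by (W2). Since $V$ is connected and meets $hV$ near $p$, some curve $b\subset\partial(hV)$ meets $V$. The loops $hx_0$ and $hx_N$ lie in $hV$, so they miss $b$. A component of $b\cap V$ is therefore a vertex of $A(V)$ within distance $1$ of both $\pi(hx_0)$ and $\pi(hx_N)$. Since $\pi$ is $1$-Lipschitz, this gives $d_V(x_0,x_N)\le D+2+D$, a contradiction.

So each $h\in B$ has a restriction $h|V$, which moves each of $x_0,\dots,x_N$ by at most $D$ in $A(V)$. There are only finitely many such restrictions. The restriction $h|V$ determines every loop $hx_i$, and hence determines $h\partial\varphi$. Thus the set $B\,\partial\varphi$ is finite.

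Now suppose $g_n\partial\varphi\to\partial\varphi$. By Lemma 1(c), $g_n\partial\varphi\in B\,\partial\varphi$ for all large $n$. Since this set is finite and $\partial L$ is Hausdorff, $g_n\partial\varphi=\partial\varphi$ for all large $n$. ∎

## 4. Loops almost fixed by twists

Let $x$ and $y$ be distinct oriented simple geodesics coming out of $p$. Suppose that initial segments $\sigma\subset x$ and $\tau\subset y$ meet exactly in their common endpoint, where $x$ and $y$ cross. Then $\sigma\cup\tau$ is called a *unicorn* of $x$ and $y$. It is essential, because two geodesics of $\mathbb H^2$ that cross have no common ideal endpoint. So it defines a vertex of $L$.

**Lemma 2.** *If $u$ is a unicorn of two loops $x$ and $y$, then $d(x,u)\le d(x,y)$.*

*Proof.* We induct on $m=d(x,y)$. Since $x$ and $y$ cross, $m\ge2$. Write $u=\sigma\cup\tau$ as above, and take a loop $z$ disjoint from $y$ with $d(x,z)=m-1$. If $z$ misses $u$, as it must when $m=2$, then $d(x,u)\le m$.

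Otherwise orient $z$, and let $\tau'$ be its initial segment up to its first intersection with $u$. Since $z$ misses $y$, this point is the endpoint of an initial segment $\sigma'\subsetneq\sigma$. Then $u'=\sigma'\cup\tau'$ is a unicorn of $x$ and $z$. Pushing $\sigma'$ to the side from which $\tau'$ arrives makes $u'$ disjoint from $u$. By induction, $d(x,u)\le d(x,u')+1\le m$. ∎

**Proposition 3.** *Let $\Gamma$ be a finite set of curves such that the component $U$ of $S\setminus\bigcup\Gamma$ containing the cusp $p$ is a once-punctured polygon. Then for every $D$ the set of loops*
$$Q=\{x: d(x,T_c^kx)\le D\ \text{ for all }c\in\Gamma,\ k\in\mathbb Z\}$$
*is bounded in $L$.*

*Proof.* Orient each loop. Being essential, it must leave $U$. It suffices to fix one of the finitely many sides of $U$ and bound the set of $x\in Q$ that first leave $U$ through that side. Let $c\in\Gamma$ be the curve containing the side, and put $T=T_c$.

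Work in the upper half-plane, with $\infty$ a lift of $p$. Lift the chosen side to a side of the lift of $U$ at $\infty$, and let $\tilde c$ be the lift of $c$ containing it. The group $\pi_1U$ is the stabilizer of $\infty$. So every $x$ under consideration has a lift $\tilde x$ that descends vertically from $\infty$ and crosses $\tilde c$ before any other lift of $c$.

Let $Y$ be the component of the complement of the lifts of $c$ that lies just beyond $\tilde c$. Support $T$ in a thin annulus about $c$, and let $\tilde T$ be the lift of $T$ that is the identity on a horoball at $\infty$. On $Y$, away from the lifted annuli, $\tilde T^k$ agrees with $\gamma^k$, where $\gamma$ is a generator of the stabilizer of $\tilde c$ in $\pi_1S$.

Let $\alpha^+$ and $\alpha^-$ be the attracting and repelling fixed points of $\gamma$. Let $r^\pm$ be the projection to $S$ of the vertical line from $\infty$ to $\alpha^\pm$. These two geodesics spiral onto $c$ in opposite directions, and they do not depend on $x$.

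*Step 1: the geodesic $T^kx$ has a vertical lift whose endpoint tends to $\alpha^\pm$ as $k\to\pm\infty$.*

After crossing $\tilde c$, the line $\tilde x$ either stays in $Y$ or leaves $Y$ across another lift $\tilde c'$ of $c$. In the first case let $J$ consist of the endpoint of $\tilde x$. In the second case let $J$ be the closed interval of $\partial\mathbb H^2$ beyond $\tilde c'$. Distinct lifts of $c$ share no endpoint, so in both cases $J$ is compact and misses $\alpha^\pm$. The arc $\tilde T^k\tilde x$ runs from $\infty$ to a point of $\gamma^kJ$, and $\gamma^kJ\to\alpha^\pm$ as $k\to\pm\infty$.

*Step 2: $r^+$ and $r^-$ have a unicorn $u$.*

By Step 1 they are limits of simple geodesics, so they are simple. The points $\alpha^-,\infty,\gamma\infty,\alpha^+$ occur in this cyclic order. Hence the line $(\infty,\alpha^+)$ crosses the line $(\gamma\infty,\alpha^-)=\gamma(\infty,\alpha^-)$, so $r^+$ crosses $r^-$.

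Take an initial segment of $r^+$ containing a crossing, and follow $r^-$ until it first meets that segment. The two initial segments ending at this point form a unicorn $u$, chosen independently of $x$.

*Step 3: $d(x,u)\le2D$.*

The two segments forming $u$ meet only once, transversely, and near $p$ they are distinct vertical lines. This configuration persists when the two lines are moved slightly, and the isotopy class of the unicorn does not change. So by Step 1, $u$ is isotopic to a unicorn of $T^kx$ and $T^{-k}x$ for all large $k$. Lemma 2 gives
$$d(x,u)\le d(x,T^kx)+d(T^kx,T^{-k}x)=d(x,T^kx)+d(T^{2k}x,x)\le2D.$$

Thus $Q$ is covered by finitely many balls of radius $2D$, at most one for each side of $U$. ∎

## 5. The remaining implications

**Proof that (1) implies (2).** Fix a loop $x_0$ and put $x_i=\varphi^ix_0$. By (W1), choose witnesses $K_n$ containing $x_{-n},\dots,x_n$. If (2) fails, each $K_n$ has a boundary curve $c_n$ with $T_{c_n}\partial\varphi\ne\partial\varphi$. But $T_{c_n}$ fixes $x_{-n},\dots,x_n$, so $T_{c_n}\partial\varphi\to\partial\varphi$ by Lemma 1(a). This contradicts (1). ∎

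**Proof that (2) implies (3).** Choose a loop $x_0\subset K$, put $x_i=\varphi^ix_0$, and take $D$ from Lemma 1.

Let $c$ be a boundary curve of $\varphi^jK$. Then $T_c$ is the conjugate by $\varphi^j$ of a boundary twist of $K$, so it fixes both $\partial\varphi$ and $x_j$. So do its powers. By Lemma 1(b),
$$d(x_i,T_c^kx_i)\le D\qquad\text{for all }i,k\in\mathbb Z.$$

The set $\{x_i\}$ is unbounded. By Proposition 3, the boundary curves of $K,\varphi K,\dots,\varphi^nK$ therefore never cut out a once-punctured polygon around $p$. By (W3), for every $n$ there is a largest witness
$$V_n\subset K\cap\varphi K\cap\dots\cap\varphi^nK.$$
Maximality of $V_n$ gives
$$V_{n+1}\subset V_n\qquad\text{and}\qquad\varphi^{-1}V_{n+1}\subset V_n.$$
By (W2), $V_{n+1}=V_n$ for some $n$. Call this witness $W$. Then $\varphi^{-1}W\subset W$, and (W2) gives $\varphi W=W$.

Apply (NT) to $\varphi|W$, and let $V$ be the complementary component of the multicurve that contains $p$. It is a witness, and $\varphi V=V$ because $\varphi$ fixes $p$. If $\varphi|V$ were periodic, a positive power of $\varphi$ would fix a loop in $V$. That is impossible for a loxodromic element, so $\varphi|V$ is pseudo-Anosov. ∎

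Together with §3, this proves the theorem.
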